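\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{hypo}[equation]{Hypothesis}
\newtheorem{convention}[equation]{Convention}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
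\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Acyclicity of the sheaf of Coleman functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every smooth analytic space $X$ over $\CC_p$ carries Berkovich's sheaf $\cS_X$ of Coleman functions, obtained from the analytic functions by repeatedly adjoining primitives of closed one-forms. We prove that $\cS_X$, and its tensor product with any coherent sheaf, has no higher cohomology when $X$ is projective or Stein, in any dimension and with no condition on the reduction. We also show that on an arbitrary paracompact smooth space, every $\cS_X$-module has vanishing cohomology in degrees at least two.
\end{abstract}

\tableofcontents

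\section{Introduction}

The subject of this paper is the sheaf of functions in which $p$-adic integrals take their values. Berkovich \cite{ber3} constructed this sheaf on all smooth $p$-adic analytic spaces, extending work of Coleman and de Shalit \cite{coleman, cds}, and described it locally. His work leaves its cohomology undetermined; as far as we know, the higher cohomology has not been computed even for the projective line. We compute it for all smooth projective varieties and all smooth Stein spaces. We begin with the classical picture that our results resemble, and then state them.

\subsection{An analogy: real analytic functions}

On a projective complex manifold, the holomorphic functions are locally constant and coherent sheaves have a great deal of cohomology. This cohomology disappears if one allows smooth coefficients, because of partitions of unity. It is a much deeper fact, due to Cartan \cite{cartan} and Grauert \cite{grauert}, that it already disappears if one allows real analytic coefficients. Real analytic functions obey the identity theorem, so they cannot be cut off. What one has instead are functions such as $1/(1+|z|^2)$, which interpolates between the value $1$ at $0$ and the value $0$ at $\infty$.

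Coleman functions also obey the identity theorem, and they play the part of real analytic functions in $p$-adic regulators and in $p$-adic Arakelov theory \cite{cds, besser2}. However, there is no complex conjugation with which to build them, and no complexification in which to look for Stein neighborhoods.

\subsection{Cohomology of Coleman functions}

Fix a branch $\Log: \CC_p^* \to \CC_p$ of the logarithm, and let $\cS_X$ be the corresponding sheaf of Coleman functions (see Subsection~\ref{ss:coleman}).

\begin{theorem} \label{T:main}
Let $X$ be a paracompact smooth analytic space over $\CC_p$.
\begin{enumerate}
\item[(a)] For every $\cS_X$-module $\cM$, we have $H^q(X,\cM) = 0$ for $q \geq 2$.
\item[(b)] Suppose that $X$ is a closed analytic subspace of $\PP^N$ or of $\AAA^N$. Then for every coherent sheaf $\cF$ on $X$ and every closed subset $Z \subseteq X$ (for instance $Z = X$),
\[
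H^q(Z, \cF \otimes_{\cO_X} \cS_X) = 0 \qquad (q \geq 1).
\]
\item[(c)] Suppose that $X$ is closed in $\PP^N$, and let $K$ be its intersection with a closed polydisc in $\AAA^N$ whose radius lies in $|\CC_p^*|$. Then every Coleman function near $K$ is the sum of a Coleman function on all of $X$ and an analytic function near $K$.
\end{enumerate}
\end{theorem}

Part (b) covers all smooth Stein spaces of finite dimension, by the embedding theorem of L\"utkebohmert \cite{lut}. No convexity is required of $Z$.

The proof starts from one nonconstant Coleman function on $\PP^1$. Applying differential operators to it, we obtain partitions of unity modulo arbitrarily high powers of the coordinates, with exponential bounds. These yield an analogue of the kernel in the Cauchy--Fantappi\`e formula, and a residue computation then proves (a). By (a), the functor $H^1$ is right exact, so (b) becomes a matter of finding enough global sections. We find them by induction on the dimension: the germs that are not accounted for by lower-dimensional spaces have totally disconnected support, and so can be extended by zero.

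\subsection{Applications and earlier work}

Theorem~\ref{T:main} has several concrete consequences for projective or Stein $X$ (Corollary~\ref{C:apps}). Every class in the topological cohomology group $H^1(X,\CC_p)$ is the period class of a global closed one-form with Coleman coefficients. Every vector bundle has a connection with Coleman coefficients. Global Coleman functions separate the points of $X(\CC_p)$, even when $X$ is projective.

The closest earlier results that we know are due to Besser. Working with algebraic unipotent connections, he introduced a $p$-adic $\overline{\partial}$-operator on single integrals and described its image by an obstruction in coherent cohomology \cite[\S 6]{besser1}; he used this to construct $p$-adic metrics on line bundles \cite{besser2}. These results show that particular coherent cohomology classes are killed by integrals. For the relation between the theories of Besser and Berkovich on curves, see \cite{katz-litt}.

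We borrow several techniques. The operators $\prod_j (1-\theta^2/j^2)$ of Lemma~\ref{L:line} are those used by Kedlaya to construct horizontal sections on annuli, in \cite[\S 5.3]{ked1} and \cite[Lemma~3.4.1]{ked2}. Lemma~\ref{L:annulus} is an elementary relative of his description of unipotent connections on families of annuli \cite[Theorem~3.3.4]{ked2}. The kernels of Subsection~\ref{ss:leray} are modeled on those of Leray \cite{leray}, and the use of finite correspondences in place of morphisms is familiar from Voevodsky's theory of transfers \cite{voevodsky}.

\subsection{Structure of the paper}

Section~\ref{s:setup} recalls the properties of Coleman functions that we use, and introduces a subsheaf $\cR$ of $\cS$ generated by global functions on products of projective lines.

Section~\ref{s:partition} constructs the partitions of unity and the resulting kernels.

Section~\ref{s:vanishing} proves the vanishing theorems for $\cR$, by way of an auxiliary sheaf of rings whose structure is explicit.

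Section~\ref{s:main} shows that $\cR = \cS$, and deduces Theorem~\ref{T:main} and its consequences.

Section~\ref{s:end} records what remains open.

\section{Analytic setup} \label{s:setup}

This section fixes our conventions and develops the formal properties of Coleman functions. Our references for analytic spaces are \cite{ber1, ber2}.

\subsection{Spaces and cohomology}

\begin{convention}
Put $k = \CC_p$. Analytic spaces are separated Berkovich spaces over $k$, and we identify varieties with their analytifications. Smooth spaces have no boundary. Unadorned tensor products of sheaves are taken over $\cO$.

We use freely the following facts from \cite[\S\S 2--3]{ber2}. The ring $\cO_{X,x}$ is noetherian and henselian, and its residue field is dense in $\cH(x)$. Finite extensions of $\cH(x)$ correspond to germs of \'etale morphisms at $x$. In particular, an \'etale morphism is finite locally on source and target, and it is a local isomorphism at any point where the extension of fields is trivial. A \emph{geometric point} $\bar{x}$ over $x$ has values in a completed algebraic closure of $\cH(x)$.
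\end{convention}

\begin{convention}
Cohomology is taken in the Berkovich topology. For a closed subset $Z$, we write $H^q(Z,\cM)$ for the cohomology of the topological restriction of $\cM$; thus sections over a compact set are germs of sections on its neighborhoods. For $Z$ open or closed, $\cM_Z$ is the restriction of $\cM$ to $Z$, extended by zero. Cohomology with compact supports commutes with filtered colimits \cite[Chapter~II]{ks}, and it vanishes above the dimension of the space, since the latter bounds the topological dimension \cite[\S 3.2]{ber1}.
\end{convention}

\begin{defn}
For an affinoid space $T$ and an $\cO_Y$-module $\cM$, put
\[
\cO_Y\langle T \rangle = \pr_* \cO_{Y \times T}, \qquad \cM\langle T \rangle = \cM \otimes \cO_Y \langle T \rangle.
\]
A compact subset $S$ of $Y$ is \emph{Stein} if it has a basis of affinoid neighborhoods. This property passes to products and to preimages under finite morphisms. If $S \subseteq Y$ and $S' \subseteq Y'$ are Stein and $u: Y \to Y'$ is a morphism, then $S \cap u^{-1}(S')$ is Stein. Every compact subset of $\AAA^1$ is Stein, because finite unions of affinoid domains in $\AAA^1$ are affinoid.
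\end{defn}

\begin{lemma} \label{L:stein}
If $S \subseteq Y$ is a Stein compact set and $\cF$ is coherent, then $H^q(S, \cF\langle T \rangle) = 0$ for $q \geq 1$.
\end{lemma}
\begin{proof}
The projection $Y \times T \to Y$ is topologically proper, and its fibres have bases of affinoid neighborhoods. By the theorems of Tate and Kiehl, it has no higher direct images on coherent sheaves. So the group in question is the colimit of $H^q(W \times T, \pr^* \cF)$ over the affinoid neighborhoods $W$ of $S$. These groups vanish by the same theorems.
\end{proof}

\subsection{Coleman functions} \label{ss:coleman}

The following is part of \cite[Theorems~1.6.1 and~1.6.2]{ber3}, with the algebra of coefficients taken to be $k$ itself. It is all that we need to know about $\cS$.

\begin{theorem}[Berkovich]
Every smooth space $X$ carries an \'etale sheaf of $\cO_X$-algebras $\cS_X$, with the following properties.
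\begin{enumerate}
\item[(S1)] Sections of $\cS_X$ are analytic near each point of $X(k)$, and are determined by their values on $X(k)$. They are stable under derivations, and under pullback along all morphisms of smooth spaces.
\item[(S2)] The kernel of $d$ on $\cS_X$ is the constant sheaf $k$.
\item[(S3)] The sheaf $\cS_X$ is the union of subsheaves $\cO_X = \cS^0_X \subseteq \cS^1_X \subseteq \cdots$. Closed one-forms with coefficients in $\cS^i_X$ have primitives in $\cS^{i+1}_X$ \'etale locally, and these primitives generate $\cS^{i+1}_X$.
\item[(S4)] The function $\Log$ is a section of $\cS_{\GG_m}$.
\item[(S5)] If $X$ is connected, a section that vanishes on a nonempty open subset is zero.
\end{enumerate}
\end{theorem}

\begin{defn}
A \emph{unipotent sequence} is a sequence of sections $s_0 = 1, s_1, \dots, s_m$ of $\cS_X$ with $ds_i \in \sum_{j<i} s_j \Omega^1(X)$. By (S3), every section of $\cS_X$ is \'etale locally an $\cO$-linear combination of the members of a unipotent sequence.
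\end{defn}

\begin{defn}
Let $\cR_X \subseteq \cS_X$ be the subsheaf of sections which are, \'etale locally, $\cO$-linear combinations of sections $\phi^* \sigma$, where $\phi$ is a morphism to some $(\PP^1)^m$ and $\sigma$ is a \emph{global} section of $\cS$ on $(\PP^1)^m$. This is an \'etale sheaf of $\cO_X$-algebras, stable under pullback. It is stable under derivations because the tangent bundle of $(\PP^1)^m$ is generated by global sections.
\end{defn}

\subsection{Taylor series and traces}

For a section $s$ of $\cS_Y$, write $\cD s$ for the $\cO_Y$-submodule generated by $s$ and its iterated derivatives. The next lemma lets us perturb a morphism without changing the module generated by the pullback of $\cD s$.

\begin{lemma} \label{L:taylor}
Let $s \in \cS(Y)$. There is an open neighborhood $N$ of the diagonal in $Y \times Y$ with the following property. If $\psi, \phi: X \to Y$ are morphisms of smooth spaces and $(\psi,\phi)(x) \in N$, then the germ of $\phi^* s$ at $x$ lies in $\cO_{X,x} \cdot \psi^*(\cD s)$.
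\end{lemma}
\begin{proof}
Fix $y \in Y$ and \'etale coordinates $\tau$ near $y$. On some \'etale neighborhood $(Y',y')$, all derivatives of $s$ lie in the span of one unipotent sequence. Since $\cO_{Y',y'}$ is finite over the noetherian ring $\cO_{Y,y}$, the stalk $(\cD s)_y$ is finitely generated.

Hence on an affinoid neighborhood of $y$ there is a column $\mathbf{s}$ of sections of $\cD s$, with first entry $s$, such that $\partial_j \mathbf{s} = A_j \mathbf{s}$ for some analytic matrices $A_j$. Iterating gives $\partial^I \mathbf{s} = I!\, A_I \mathbf{s}$ with $\|A_I\| \leq C^{|I|}$ for some $C$. The series
\[
M = \sum_I (\pr_1^* A_I) (\pr_2^* \tau - \pr_1^* \tau)^I
\]
converges on a connected open neighborhood $N_y$ of the point of the diagonal over $y$. By Taylor's formula, $\pr_2^* \mathbf{s} = M \pr_1^* \mathbf{s}$ near every $k$-point of the diagonal in $N_y$. Such points exist, so the equality holds on $N_y$ by (S5). Take $N = \bigcup_y N_y$.
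\end{proof}

\begin{lemma} \label{L:trace}
Let $\pi: Z \to X$ be a finite flat morphism of smooth spaces, and let $\cA$ be $\cR$ or $\cS$. Then $\pi_* \cO_Z \otimes \cA_X \to \pi_* \cA_Z$ is an isomorphism. In particular, the trace of $\pi$ extends to an $\cA_X$-linear map $\Tr: \pi_* \cA_Z \to \cA_X$.
\end{lemma}
\begin{proof}
We may assume that $\pi_* \cO_Z$ has a basis $e_1, \dots, e_n$. If $\sum e_i \pi^* s_i = 0$, then the $s_i$ vanish near each $k$-point, being analytic there. This proves injectivity. By this uniqueness and \'etale descent, it suffices to prove that $\cA_{Z,\bar{z}} = \cO_{Z,\bar{z}} \cdot \pi^* \cA_{X,\bar{x}}$ for each geometric point $\bar{z}$ with image $\bar{x}$.

The strictly henselian rings $\cO_{X,\bar{x}}$ and $\cO_{Z,\bar{z}}$ have the same residue field. Choose \'etale coordinates $\tau$ on $Z$ near $\bar{z}$, and a tuple $a$ of elements of $\cO_{X,\bar{x}}$ with $a(\bar{x}) = \tau(\bar{z})$. Since $\tau$ is \'etale, $a$ lifts to a morphism $\psi$ from an \'etale neighborhood of $\bar{x}$ to $Z$, with $\psi(\bar{x}) = \bar{z}$. The identity of $Z$ and $\psi \pi$ agree at $\bar{z}$. By Lemma~\ref{L:taylor}, any $s \in \cA_{Z,\bar{z}}$ lies in $\cO_{Z,\bar{z}} \cdot \pi^* \psi^* (\cD s)$.
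\end{proof}

\section{Partitions of unity} \label{s:partition}

The aim of this section is Proposition~\ref{P:leray}, which is our substitute for the function $\bar{z}$.

\subsection{The projective line}

Let $z = b/a$ be the coordinate on $\PP^1$, where $a, b$ are homogeneous coordinates, and put $\theta = z \frac{d}{dz}$.

\begin{lemma} \label{L:h}
There exists $h \in \cS(\PP^1)$ with $h(0) = 1$ and $h(\infty) = 0$, such that $\theta h = \alpha h + \beta$ for some rational functions $\alpha, \beta$. Moreover, $\Log$ is a section of $\cR_{\GG_m}$.
\end{lemma}
\begin{proof}
Choose $q \in k$ with $0 < |q| < 1$ and $\Log q = 0$; for instance, $q = p^n \exp(-n \Log p)$ with $n$ a large power of $p$. Then $\Log$ descends to an odd Coleman function $L$ on the Tate curve $E = \GG_m/q^{\ZZ}$. Write $E$ in the form $w^2 = Q(z)$ with $Q$ cubic, so that $dL = c\, dz/w$ for some $c \in k^*$.

Being odd, $L$ vanishes at the three simple zeros of $w$. So $L/w$ is an even Coleman function on $E$ that vanishes at the origin. It descends to $h \in \cS(\PP^1)$: away from the four branch points this is \'etale descent, and near them $L/w$ is analytic. We have $h(\infty) = 0$ and $2Qh' + Q'h = 2c$. As $h \neq 0$, we can translate $z$ and rescale $w$ so that $h(0) = 1$.

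Finally, $\Log$ is analytic near the $k$-points of $\GG_m$, and near any other point it equals $w \cdot z^* h$.
\end{proof}

\begin{defn}
Put $\cG = \cO + \cO h \subseteq \cR_{\PP^1}$, and let $\Sigma$ be the set of points at which $h$ is not analytic. This is a closed set without $k$-points, hence a Stein compact subset of $\AAA^1$. The local rings at points of $\Sigma$ are fields, so we have an exact sequence
\begin{equation} \label{eq:G}
0 \to \cO \to \cG \to \cO_\Sigma \to 0
\end{equation}
which splits on stalks. The sheaf $\cG$ is stable under $\theta$: near a $k$-point it equals $\cO$, and elsewhere $\alpha$ and $\beta$ are analytic.
\end{defn}

\begin{defn}
Let $\cM$ be an $\cO_Y$-module and $\cL$ a line bundle on a smooth space $Y$. Suppose that we are given, for each $l \geq 1$, finitely many sections of $\cM \otimes \cL^{-l}$. We say that they have \emph{exponential growth} if every point has an affinoid neighborhood $W$ on which $\cL$ is trivialized, together with a constant $C$ and sections $m_1, \dots, m_n$ of $\cM$ on the interior of $W$, such that each given section of index $l$ is there equal to $\sum c_j m_j$ for some $c_j \in \cO(W)$ with $\|c_j\| \leq C^l$.

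This property is preserved by tensor products and pullbacks. It is preserved by pushforward along a finite morphism (when $\cL$ comes from the target), by the open mapping theorem for finite Banach modules.
\end{defn}

\begin{lemma} \label{L:line}
There exist sections $\alpha_l, \beta_l \in \Gamma(\PP^1, \cG(-l))$ for $l \geq 1$, of exponential growth, such that $a^l \alpha_l + b^l \beta_l = 1$.
\end{lemma}
\begin{proof}
Put
\[
\chi_l = \prod_{j=1}^{l-1} \left(1 - \frac{\theta^2}{j^2}\right) h \in \Gamma(\PP^1, \cG).
\]
This operator fixes constants and kills $z^n$ for $0 < |n| < l$. From the Taylor expansions of $h$ at $0$ and $\infty$, we see that $1 - \chi_l$ vanishes to order $l$ at $0$ and that $\chi_l$ vanishes to order $l$ at $\infty$. So we may put $\alpha_l = \chi_l/a^l$ and $\beta_l = (1-\chi_l)/b^l$.

It remains to check the growth. Note that $|(l-1)!|^{-1} \leq p^l$. On a small affinoid neighborhood $W$ of a point outside $\PP^1(k)$, the sections $a$ and $b$ are invertible, and $\theta$ acts on expressions $c_1 + c_2 h$ through a bounded operator on $\cO(W)^2$. On a small closed disc $W$ around a $k$-point, $h$ is analytic and $\theta$ is bounded on $\cO(W)$; moreover, division by the $l$-th power of a local coordinate multiplies norms by the $l$-th power of a constant. The claim follows in both cases.
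\end{proof}

\subsection{Projective space}

\begin{defn}
For $r \geq 1$, let $\pi_r: (\PP^1)^r \to \PP^r$ be the finite flat morphism of degree $r!$ given by
\[
\prod_{j=1}^r (a_j \zeta - b_j) = \sum_{i=0}^r x_i \zeta^i.
\]
Thus a point of $\PP^r$ is a polynomial in $\zeta$, and the coordinates of a preimage are its roots. Put
\[
\cE_r = \pi_{r*}(\pr_1^* \cG \otimes \cdots \otimes \pr_r^* \cG).
\]
Let $\mathbf{1} \in \Gamma(\PP^r, \cE_r)$ be the section $1 \otimes \cdots \otimes 1$, and define the commutative $\cO$-algebra
\[
\cB_r = \Sym(\cE_r)/(\mathbf{1} - 1) = \varinjlim_n \Sym^n \cE_r,
\]
the transition maps being multiplication by $\mathbf{1}$.

By Lemma~\ref{L:trace}, multiplication followed by $\frac{1}{r!}\Tr$ defines a map $\cE_r \to \cR_{\PP^r}$. It sends $\mathbf{1}$ to $1$, so it induces a homomorphism $\cB_r \to \cR_{\PP^r}$. Let $O_r \subseteq \PP^r$ be the open set of polynomials with no root in $\Sigma$. It contains $(0:\cdots:0:1)$, and over it the homomorphism takes values in $\cO$.
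\end{defn}

\begin{lemma} \label{L:space}
For $l \geq 1$, there exist homogeneous polynomials $G_l(\xi_0, \dots, \xi_r)$ of degree $l$ with coefficients in $\Gamma(\PP^r, \cB_r(-l))$, such that $G_l(x_0, \dots, x_r) = 1$ and the coefficients have exponential growth.
\end{lemma}
\begin{proof}
Put $\cL = \pi_r^* \cO(1) = \cO(1,\dots,1)$. Let $\mu$ run over the $2^r$ sections $c_1 \cdots c_r$ of $\cL$ with $c_j \in \{a_j, b_j\}$. The $x_i$ have no common zero, so there exist $e \geq 1$ and sections $\nu_{\mu i}$ of $\cL^{e-1}$ with $\mu^e = \sum_i \nu_{\mu i} x_i$.

Taking the product of the identities of Lemma~\ref{L:line} with index $el$ on the $r$ factors gives
\[
\mathbf{1} = \sum_\mu \mu^{el} \gamma_{\mu l},
\]
where the $\gamma_{\mu l}$ are sections of $\left(\bigotimes_j \pr_j^* \cG\right) \otimes \cL^{-el}$ of exponential growth. The polynomial $\sum_\mu \gamma_{\mu l} \left(\sum_i \nu_{\mu i} \xi_i\right)^l$ has coefficients in $\Gamma(\PP^r, \cE_r(-l))$, and we take $G_l$ to be its image.
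\end{proof}

\subsection{Leray sections} \label{ss:leray}

Let $\widetilde{\cB}_r$ be the pullback of $\cB_r$ to $\AAA^{r+1} \setminus \{0\}$, and let $S_r$ be the compact set on which $\max_i |x_i| = 1$.

\begin{prop} \label{P:leray}
There exists $\delta \in |k^*|$ with $\delta < 1$, depending only on $r$, with the following property. If $D$ is the closed polydisc $|t_0|, \dots, |t_r| \leq \delta$, then there exist $g_0, \dots, g_r \in \Gamma(S_r, \widetilde{\cB}_r \langle D \rangle)$ with
\[
\sum_{i=0}^r (x_i - t_i) g_i = 1.
\]
\end{prop}
\begin{proof}
The line bundle $\cO(1)$ becomes trivial on the cone, so the coefficients of $G_l$ become sections of $\widetilde{\cB}_r$. Cover $S_r$ by the interiors of finitely many affinoids $W$ as in the definition of exponential growth. Choose one constant $C > 1$ that serves for all of them and also bounds the $|x_i|$ on them. Choose $\delta$ with $C^3 \delta < 1$.

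Put $e_l = G_l(t)$. Changing one variable at a time gives
\[
1 - e_l = G_l(x) - G_l(t) = \sum_i (x_i - t_i) q_{il},
\]
where the $q_{il}$ are the usual difference quotients. In terms of the local generators $m_j$, the coefficients of $e_l$ and $q_{il}$ lie in $\cO(W \times D)$, with norms at most $(C\delta)^l$ and $C^{2l}$ respectively. Now put
\[
g_i = q_{i1} + \sum_{l \geq 1} (e_l q_{i,l+1} - e_{l+1} q_{il}).
\]
This series converges coefficientwise with respect to the finitely many generators $m_j$ and $m_j m_{j'}$.

The limit does not depend on the local expressions chosen. Indeed, the relations among finitely many sections that hold near a given interior point of $W$ form a submodule of a finite $\cO(W \times D)$-module, and every such submodule is closed. Hence the $g_i$ are well defined near $S_r$, and we may compute with them term by term:
\begin{align*}
\sum_i (x_i - t_i) g_i &= 1 - e_1 + \sum_{l \geq 1} \bigl(e_l(1-e_{l+1}) - e_{l+1}(1-e_l)\bigr) \\
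&= 1 - e_1 + \sum_{l \geq 1} (e_l - e_{l+1}) = 1. \qedhere
\end{align*}
\end{proof}

\section{Vanishing theorems on projective varieties} \label{s:vanishing}

We now prove that $\cR$ is acyclic on a projective variety. For the sake of the Stein case, we also keep track of a compact set on which sections are required to be analytic.

\subsection{An auxiliary sheaf of rings}

The following hypothesis remains in force until the end of Section~\ref{s:vanishing}.

\begin{hypo} \label{H:proj}
Let $X \subseteq \PP^N$ be a smooth connected projective variety of positive dimension, and let $y_0, \dots, y_N$ be homogeneous coordinates. Let $K \subset X$ be either the empty set or the set on which $|y_j| \leq |y_0|$ for all $j$. Let $\cR' \subseteq \cR_X$ be the subsheaf of sections which are analytic near every point of $K$. By a \emph{form}, we mean a section of $\cO_X(d)$ for some $d \geq 1$.
\end{hypo}

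\begin{lemma} \label{L:move}
Let $x \in X \setminus K$, and let $a_0, \dots, a_e$ be forms of the same degree, not all vanishing at $x$. Put $r = e+N+2$. For every $\eta > 0$, there exist forms $F_0, \dots, F_r$ of the same degree, without common zero, such that:
\begin{enumerate}
\item[(i)] $F_i = P a_i$ for $i \leq e$, where $P$ is a form not vanishing at $x$;
\item[(ii)] $|F_i(x)| < \eta \max_{j \leq e} |F_j(x)|$ for $i > e$;
\item[(iii)] $|F_i| < \eta |F_r|$ on $K$ for $i < r$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are linear forms $\lambda, \mu$ with $|\mu(x)| < |\lambda(x)|$ and $|\lambda| < |\mu|$ on $K$. If $K$ is empty, take $\mu = 0$; otherwise take $\mu = y_0$ and $\lambda = c y_j$ for a suitable $j$ and $|c| < 1$. Let $d$ be the degree of the $a_i$. Put $P = \lambda^n$ and $F_r = \mu^{n+d}$, and let $F_{e+1}, \dots, F_{r-1}$ be the forms $\epsilon y_j^{n+d}$. The conditions hold if we first choose $n$ large and then $\epsilon \neq 0$ small.
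\end{proof}

\begin{defn}
Given forms $F_0, \dots, F_r$ of the same degree without common zero, put
\[
U = \{|F_i| < |F_0| : 1 \leq i \leq r\}, \qquad V = \{|F_i| \leq |F_0| : 1 \leq i \leq r\}.
\]
The set $V$ is the preimage of a closed polydisc under a finite morphism, so it is a Stein compact set; the same is true of $K$. We call $U$ \emph{special} if the $F_i$ can be chosen with $|F_i| < |F_r|$ on $K$ for all $i < r$.

Special sets are disjoint from $K$, and they form a basis for the topology of $X \setminus K$. Indeed, the sets $\{|a_i| < |a_0| : 1 \leq i \leq e\}$, with $a_0, \dots, a_e$ arbitrary forms of the same degree, form a basis for the topology of $X$, and we may apply Lemma~\ref{L:move} to them with $\eta = 1$.
\end{defn}

\begin{defn}
A morphism $\Phi: X \to \PP^r$ is \emph{allowable} if $\Phi(K) \subseteq O_r$. If $F_0, \dots, F_r$ define a special set as above and $\epsilon \in k^*$, then $(\epsilon F_0^m : F_1^m : \cdots : F_r^m)$ is allowable for all large $m$, because it sends $K$ close to $(0:\cdots:0:1)$. Put
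\[
\cB = \bigotimes_\Phi \Phi^* \cB_r,
\]
the tensor product of algebras over all $r \geq 1$ and all allowable $\Phi$. The homomorphisms $\cB_r \to \cR_{\PP^r}$ make $\cR'$ into a $\cB$-algebra.
\end{defn}

\begin{lemma} \label{L:Bacyclic}
Let $\cV$ be a vector bundle on $X$, and let $q \geq 1$.
\begin{enumerate}
\item[(a)] For every Stein compact set $S \subseteq X$ and every affinoid $T$, we have $H^q(S, \cV \otimes \cB\langle T \rangle) = 0$.
\item[(b)] We have $H^q(X, \cV \otimes \cB) = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a sheaf \emph{elementary} if it has the form
\[
\cE = \pi_*(u_1^* \cG \otimes \cdots \otimes u_n^* \cG),
\]
where $\pi: Z \to X$ is a finite flat morphism of schemes and the $u_j: Z \to \PP^1$ are morphisms. By base change for finite morphisms, each $\Phi^* \cE_r$ is elementary, and so is the tensor product of two elementary sheaves. In characteristic zero, symmetric powers are direct summands of tensor powers. Hence $\cB$ is a filtered colimit of direct summands of elementary sheaves.

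By \eqref{eq:G}, an elementary sheaf $\cE$ has a finite filtration, split on stalks, whose graded pieces are
\[
\pi_* \bigl((\cO_Z)_{Z_J}\bigr), \qquad Z_J = \bigcap_{j \in J} u_j^{-1}(\Sigma), \qquad J \subseteq \{1,\dots,n\}.
\]
The sets $\pi^{-1}(S) \cap Z_J$ are Stein compact sets, so (a) follows from Lemma~\ref{L:stein} on $Z$.

For (b), we first show that $H^q(X, \cV(m) \otimes \cE) = 0$ for large $m$. Let $u_J: Z \to (\PP^1)^J$ have components $u_j$, so that $Z_J$ is the preimage of the Stein compact set $\Sigma^J$. For large $m$, the sheaf $\pi^* \cV(m)$ has no higher direct images under $u_J$, by Serre vanishing and GAGA. As $u_J$ is proper,
\[
H^q(Z_J, \pi^* \cV(m)) = H^q(\Sigma^J, u_{J*} \pi^* \cV(m)) = 0.
\]
This proves the claim. Consequently, any class $c \in H^q(X, \cV \otimes \cB)$ is killed by all forms of sufficiently large degree.

Now choose an allowable morphism given by forms $F_0, \dots, F_r$ of degree $d \geq 1$. Pulling back $G_1$ from Lemma~\ref{L:space} gives $1 = \sum g_i F_i$ with $g_i \in \Gamma(X, \cB(-d))$. Then $c = (\sum g_i F_i)^n c = 0$ for large $n$.
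\end{proof}

\subsection{Cohomology with compact supports}

\begin{prop} \label{P:dimension}
For every $\cB$-module $\cM$ and every $q \geq 2$, we have $H^q_c(X \setminus K, \cM) = 0$.
\end{prop}
\begin{proof}
On $X \setminus K$, every $\cB$-module is a quotient of a direct sum of sheaves $\cB_U$ with $U$ special, and the kernel is again a $\cB$-module. Since $H^q_c$ vanishes for large $q$, descending induction on $q$ reduces us to proving that $H^q_c(U, \cB) = 0$ for $U$ special and $q \geq 2$.

Let $F_0, \dots, F_r$ define $U$ and $V$, put $f_i = F_i/F_0$, and take $c \in H^q_c(U,\cB)$. Let $\delta$ be as in Proposition~\ref{P:leray}, and fix $\epsilon \in k$ with $0 < |\epsilon| \leq \delta$. Raising all the $F_i$ to the same power changes none of $U$, $V$, $\delta$. After doing so with a large exponent, we may assume both that $(\epsilon F_0 : F_1 : \cdots : F_r)$ is allowable, and that $c$ is the image of a class
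\[
c' \in H^q_c(U', \cB), \qquad U' = \{|f_i| < \delta : 1 \leq i \leq r\}.
\]

The morphism $(\epsilon, f_1, \dots, f_r)$ carries $V \setminus U$ into $S_r$. Pull back Proposition~\ref{P:leray} along it and set $t_0 = \epsilon$. After a change of sign, we obtain
\begin{equation} \label{eq:leray}
\sum_{i=1}^r (t_i - f_i) g_i = 1, \qquad g_i \in \Gamma(V \setminus U, \cB\langle D' \rangle),
\end{equation}
where $D'$ is the polydisc $|t_1|, \dots, |t_r| \leq \delta$.

Let $T \subset D'$ be the affinoid on which $|t_j| = \delta$ for all $j$, and let $T_i \subseteq D'$ be the one on which $|t_j| = \delta$ for all $j \neq i$. By Lemma~\ref{L:Bacyclic}(a) applied to $V$, for every affinoid $T'$ the connecting map
\[
\partial: H^{q-1}(V \setminus U, \cB\langle T' \rangle) \to H^q_c(U, \cB\langle T' \rangle)
\]
is an isomorphism. It commutes with all morphisms of sheaves defined on $V$.

The function
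\[
\kappa_j = \frac{t_j}{t_j - f_j} = \sum_{n \geq 0} (f_j/t_j)^n
\]
is analytic on $U' \times T$, and on $U' \times T_i$ for $i \neq j$. Define $\gamma \in H^{q-1}(V \setminus U, \cB\langle T \rangle)$ and $\gamma_i \in H^{q-1}(V \setminus U, \cB\langle T_i \rangle)$ by requiring $\partial \gamma$ and $\partial \gamma_i$ to be the images of $(\prod_j \kappa_j) c'$ and $(\prod_{j \neq i} \kappa_j) c'$. Then $(t_i - f_i) \gamma = (t_i \gamma_i)|_T$, so \eqref{eq:leray} gives
\[
\gamma = \sum_{i=1}^r (t_i g_i \gamma_i)|_T.
\]

Apply the $\cO$-linear map $\cO\langle T \rangle \to \cO$ that extracts the constant term of a Laurent series. It kills $t_i \cO\langle T_i \rangle$, so it kills the right side. It sends $\prod_j \kappa_j$ to $1$, so it sends $\gamma$ to $\partial^{-1} c$. Hence $c = 0$.
\end{proof}

\subsection{Generators}

\begin{prop} \label{P:generators}
The $\cB$-module $\cR'$ is a quotient of a direct sum of modules $\cV \otimes \cB$, with $\cV$ a vector bundle on $X$.
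\end{prop}
\begin{proof}
Let $\cI \subseteq \cR'$ be the sum of the images of all $\cO$-linear maps from vector bundles on $X$. We show that $\cI_x = \cR'_x$ for all $x$. For $x \in K$ this is clear, since $\cR'_x = \cO_x$.

Let $x \notin K$, and let $\bar{x}$ be a geometric point over $x$, with values in $\Omega$. It suffices to prove that $\cR_{\bar{x}} = \cO_{\bar{x}} \cdot \cI_x$, since we can then descend by taking traces along a finite \'etale neighborhood (Lemma~\ref{L:trace}). So let $\phi$ be a morphism from an \'etale neighborhood of $\bar{x}$ to $(\PP^1)^m$, and let $\sigma \in \cS((\PP^1)^m)$. We must show that $\phi^* \sigma \in \cO_{\bar{x}} \cdot \cI_x$. Let $N_\sigma$ be the neighborhood of the diagonal given by Lemma~\ref{L:taylor}, and let $\Delta \subset \PP^1$ be an open disc about $0$ such that $\sigma$ is analytic on $\Delta^m$.

Let $k(x) \subseteq \cH(x)$ be the residue field of the point of the scheme $X$ under $x$. Its algebraic closure is dense in $\Omega$. We may therefore choose $u = (u_1, \dots, u_m) \in \Omega^m$, algebraic over $k(x)$, with $(u, \phi(\bar{x})) \in N_\sigma$. Clearing denominators in the minimal polynomial of $u_j$ gives forms $a_0, \dots, a_e$ such that $u_j$ is a simple root of $\sum a_i(x) \zeta^i$. Applying Lemma~\ref{L:move} with $\eta$ small, we get a morphism $\Phi_j = (F_0 : \cdots : F_{r_j}): X \to \PP^{r_j}$ with two properties.
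\begin{itemize}
\item By (i), (ii) and Hensel's lemma, the polynomial $\Phi_j(\bar{x})$ has a simple root $u'_j$ as close to $u_j$ as we like. We arrange that $(u', \phi(\bar{x})) \in N_\sigma$.
\item By (iii), at every point of $K$, all roots of $\Phi_j$ lie in $\Delta$.
\end{itemize}

Consider the finite flat morphism
\[
\varpi: \widetilde{Y} = \prod_j (\PP^1 \times \PP^{r_j - 1}) \to Y = \prod_j \PP^{r_j}
\]
given by multiplication of polynomials. It is \'etale at points where the marked roots are simple. Let $\rho: \widetilde{Y} \to (\PP^1)^m$ record the marked roots, and put $\Phi = (\Phi_j)_j$. On an \'etale neighborhood of $\bar{x}$, the morphism $\Phi$ lifts to a morphism $\widetilde{\Phi}$ to $\widetilde{Y}$ such that $\psi = \rho \widetilde{\Phi}$ sends $\bar{x}$ to $u'$. By Lemma~\ref{L:taylor}, $\phi^* \sigma$ is an $\cO_{\bar{x}}$-linear combination of germs $\psi^* \sigma'$, where each $\sigma'$ is obtained from $\sigma$ by applying global vector fields. Such a $\sigma'$ is again a global section, analytic on $\Delta^m$.

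By Lemma~\ref{L:trace}, $\rho^* \sigma'$ is a global section of $\varpi_* \cO \otimes \cR_Y$. Over the open set where all roots lie in $\Delta$, it is a section of $\varpi_* \cO$. Its pullback along $\Phi$ is therefore an $\cO$-linear map
\[
\cV = (\Phi^* \varpi_* \cO)^\vee \to \cR'.
\]
The lift $\widetilde{\Phi}$ defines a linear functional on $(\Phi^* \varpi_* \cO)_{\bar{x}}$, that is, an element of $\cV_{\bar{x}}$. The image of this element is $\psi^* \sigma'$. Hence $\psi^* \sigma' \in \cO_{\bar{x}} \cdot \cI_x$, as required.
\end{proof}

\begin{cor} \label{C:R}
We have $H^1(X, \cR') = 0$. If $K$ is empty, then $H^1(X, \cF \otimes \cR_X) = 0$ for every coherent sheaf $\cF$.
\end{cor}
\begin{proof}
By Proposition~\ref{P:generators}, there is an exact sequence of $\cB$-modules
\[
0 \to \cN \to \bigoplus_\alpha \cV_\alpha \otimes \cB \to \cR' \to 0.
\]
By Lemma~\ref{L:Bacyclic}(b), $H^1(X,\cR')$ embeds in $H^2(X,\cN)$. We have $H^2_c(X \setminus K, \cN) = 0$ by Proposition~\ref{P:dimension}. On $K$, the middle term is acyclic by Lemma~\ref{L:Bacyclic}(a), and $\cR'$ restricts to $\cO$. So $H^2(K,\cN) = H^1(K,\cO) = 0$, and hence $H^2(X,\cN) = 0$.

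If $K$ is empty, write $\cF$ as a quotient of a vector bundle. Then $\cF \otimes \cR_X$ is also a quotient of a sum of modules $\cV \otimes \cB$, and the same argument applies.
\end{proof}

\section{Acyclicity of Coleman functions} \label{s:main}

It remains to pass from $\cR$ to $\cS$, and from projective varieties to other spaces.

\subsection{Families of discs and annuli}

\begin{lemma} \label{L:annulus}
Let $Y$ be a connected smooth space, and let $A$ be an open disc or open annulus centered at $0$, with coordinate $t$. Every member of a unipotent sequence on $Y \times A$ lies in the ring $M$ generated by $\cO(Y \times A)$, by $\cS(Y)$, and (for an annulus) by $\Log t$.
\end{lemma}
\begin{proof}
Termwise integration of power series or Laurent series, together with integration by parts, shows that $\partial/\partial t$ is surjective on $M$. Let $s_0, \dots, s_m$ be a unipotent sequence, and suppose that $s_j \in M$ for $j < i$. Then $\partial s_i/\partial t \in M$, so after subtracting an element of $M$ from $s_i$, we obtain a section $s$ with $\partial s/\partial t = 0$.

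Fix $a \in A(k)$, and let $s' \in \cS(Y)$ be the restriction of $s$ to $Y \times \{a\}$. Then $s = s'$ near the $k$-points of $Y \times \{a\}$, hence everywhere by (S5). So $s_i \in M$.
\end{proof}

Write $s(x)$ for the transcendence degree of the residue field of $\cH(x)$ over that of $k$. Local descriptions of the following kind are standard (compare \cite[Chapter~2]{ber3}); we include a proof of the form that we need.

\begin{lemma} \label{L:product}
Let $X$ be smooth of dimension $n$, and let $x \in X$ satisfy $s(x) < n$. Then $x$ lies in the image of an \'etale morphism $Y \times A \to X$, with $Y$ smooth of dimension $n-1$ and $A$ an open disc or open annulus.
\end{lemma}
\begin{proof}
Choose $f_1, \dots, f_{n-1} \in \cO_{X,x}$ with $|f_i(x)| \leq 1$, whose reductions include a transcendence basis. After adding small multiples of \'etale coordinates, we may assume that the $df_i$ are independent at $x$. Shrinking $X$, we get a smooth morphism $f: X \to Y = \AAA^{n-1}$ of relative dimension one. We are free to make base changes to \'etale neighborhoods of $y = f(x)$.

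Let $C$ be the geometric fibre over $y$, a smooth curve over a completed algebraic closure $\Omega$ of $\cH(y)$, and let $x_1 \in C$ lie over $x$. The residue field of $\cH(x_1)$ is algebraic over that of $\Omega$, so $x_1$ is not of type 2. By the semistable reduction theorem \cite[\S 3.6]{ber2}, $x_1$ has a neighborhood in $C$ which is an open disc or an open annulus.

After a base change, there exists $t \in \cO_{X,x}$ which is a coordinate on a neighborhood of $x_1$ in $C$. If $x_1$ has type 1, take any $t$ for which $(f,t)$ is \'etale. If it has type 3 or 4, take any $t$ whose value at $x_1$ differs from that of a given coordinate by less than the radius of $x_1$. This is possible because the values of functions defined after base change are dense in $\cH(x_1)$.

The morphism $(f,t): X \to Y \times \AAA^1$ is \'etale at $x$, and the extension of fields at $x$ becomes trivial on the geometric fibre. By Krasner's lemma, it is already trivial over a finite extension of $\cH(y)$. After another base change, we may thus assume that $X$ is open in $Y \times \AAA^1$.

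As $x_1$ is not of type 2, it lies in an open disc or annulus $A \subset \AAA^1_\Omega$ such that the corresponding closed disc or annulus $\overline{A}$ is contained in $C$. We may take the center in the dense subfield of $\Omega$ consisting of values of functions on \'etale neighborhoods of $y$. After a base change and a translation, the center is $0$. Then $X$ contains the compact set $\{y\} \times \overline{A}$, so it contains $Y \times \overline{A}$ once we shrink $Y$.
\end{proof}

\subsection{Global generation}

\begin{theorem} \label{T:RS}
For every smooth space $X$, we have $\cR_X = \cS_X$.
\end{theorem}
\begin{proof}
We use induction on $n = \dim X$, the case $n = 0$ being clear.

Suppose first that $x \in X$ has $s(x) < n$, and take a germ of $\cS_X$ at $x$. After an \'etale localization, it is a combination of the members of a unipotent sequence. By Lemmas~\ref{L:product} and~\ref{L:annulus}, it lies \'etale locally in the ring generated by analytic functions, $\Log t$, and Coleman functions on a space of dimension $n-1$. By Lemma~\ref{L:h} and the induction hypothesis, it lies in $\cR_{X,x}$. So the stalks of $\cS_X/\cR_X$ vanish unless $s(x) = n$.

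Now take $X = (\PP^1)^n$. By Corollary~\ref{C:R}, the map $\cS(X) \to \Gamma(X, \cS/\cR)$ is surjective. It is also zero, by the definition of $\cR$. Hence $\cS/\cR$ has no nonzero global section.

Suppose that $\cS/\cR$ has a nonzero section on an open subset $U$ of a chart $\AAA^n$, with support $\Xi \subseteq U$. For $x \in \Xi$ we have $s(x) = n$. By Abhyankar's inequality and the divisibility of $|k^*|$, this forces $|\cH(x)^*| = |k^*|$. The continuous functions $x \mapsto |g(x)|$, for $g$ a polynomial, separate points, and on $\Xi$ they take values in the countable set $|k|$. So $\Xi$ is totally disconnected. Being locally compact and Hausdorff, it has a nonempty compact open subset. The part of our section supported on this subset extends by zero to a nonzero global section, which is a contradiction. Thus $\cR = \cS$ on $(\PP^1)^n$.

Finally, any smooth space of dimension $n$ is locally finite \'etale over an open subset of $\AAA^n$, so Lemma~\ref{L:trace} gives the general case.
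\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume that $X$ is connected, of dimension $n \geq 1$.

(a) Apply Proposition~\ref{P:dimension} to $\PP^n$, with $K$ empty. Extending by zero, we see that $H^q_c(U,\cM) = 0$ for $q \geq 2$, for every open $U \subseteq \PP^n$ and every $\cS_U$-module $\cM$. Pushforward along a finite morphism is exact and preserves cohomology with compact supports. So the same vanishing holds for every open subset of a space which is finite \'etale over such a $U$.

The space $X$ is covered by open subsets of this kind. If we embed an $\cS_X$-module $\cM$ in a flabby sheaf, the cokernel therefore has vanishing $H^1_c$ on all sufficiently small open sets; that is, it is locally c-soft. On a paracompact locally compact space, a locally c-soft sheaf is c-soft and hence acyclic \cite[Chapter~II]{ks}. This proves (a).

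It follows that $H^1(X,-)$ is right exact on $\cS_X$-modules. Since $\cM_Z$ is a quotient of $\cM$ for $Z$ closed, it suffices in (b) to treat $q = 1$ and $Z = X$.

(b), projective case. This follows from Corollary~\ref{C:R} and Theorem~\ref{T:RS}.

(c) After a linear change of coordinates, $K$ is as in Hypothesis~\ref{H:proj}. By Theorem~\ref{T:RS}, there is an exact sequence
\[
0 \to \cR' \to \cS_X \to (\cS_X/\cO_X)_K \to 0.
\]
By Corollary~\ref{C:R}, the map $\cS(X) \to \Gamma(K, \cS_X/\cO_X)$ is surjective, which gives (c).

(b), for $X = \AAA^N$. Let $K_j$ be the closed polydisc of radius $p^j$. By Kiehl's Theorem~A \cite{kiehl}, finitely many global sections of $\cF$ define a map $\cO^m \to \cF$ which is surjective near $K_j$, and its kernel is finitely generated near $K_j$. Hence both $\cF \otimes \cS$ and the kernel of $\cS^m \to \cF \otimes \cS$, restricted to $K_j$ and extended by zero, are quotients of finite sums of copies of $\cS_{\PP^N}$. By the projective case and right exactness, neither has any $H^1$ on $K_j$. We draw two conclusions.

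First, the Milnor exact sequence gives
\[
H^1(\AAA^N, \cF \otimes \cS) = \varprojlim\nolimits^1_j \Gamma(K_j, \cF \otimes \cS).
\]
Second, $\Gamma(K_j, \cS)^m \to \Gamma(K_j, \cF \otimes \cS)$ is surjective. By (c), every section of $\cF \otimes \cS$ on $K_j$ is therefore the sum of a section on $\AAA^N$ and a section coming from $\Gamma(K_j, \cF)$.

Represent a class in $\varprojlim^1$ by a sequence of sections, and split each term in this way. The global parts represent zero, as one sees by taking partial sums. The remaining parts come from $\varprojlim^1 \Gamma(K_j,\cF)$, which embeds in $H^1(\AAA^N,\cF)$ and so vanishes by Kiehl's Theorem~B. Hence $H^1(\AAA^N, \cF \otimes \cS) = 0$.

(b), for a closed immersion $i: X \to \AAA^N$. Let $x \in X$, choose \'etale coordinates $X \to \AAA^n$ near $x$, and extend them to a neighborhood $U$ of $x$ in $\AAA^N$. The \'etale morphism $U \times_{\AAA^n} X \to U$ has a point over $x$ with the same field, so it is a local isomorphism there. This provides a local retraction of $\AAA^N$ onto $X$. Hence $\cS_{\AAA^N} \to i_* \cS_X$ is surjective, and $i_*(\cF \otimes \cS_X)$ is a quotient of $i_* \cF \otimes \cS_{\AAA^N}$. Right exactness completes the proof.
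\end{proof}

\subsection{Consequences of acyclicity}

\begin{cor} \label{C:apps}
Let $X$ be a smooth closed analytic subspace of $\PP^N$ or $\AAA^N$.
\begin{enumerate}
\item[(a)] Taking periods gives an isomorphism
\[
\{\omega \in \Gamma(X, \Omega^1 \otimes \cS_X) : d\omega = 0\}/d\cS(X) \cong H^1(X,k).
\]
\item[(b)] Every extension of a vector bundle by a coherent sheaf splits after tensoring with $\cS_X$. In particular, every vector bundle $\cV$ has a connection $\cV \to \cV \otimes \Omega^1 \otimes \cS_X$, not necessarily integrable.
\item[(c)] There are global Coleman functions with arbitrarily prescribed finite jets at finitely many points of $X(k)$.
\end{enumerate}
\end{cor}
\begin{proof}
(a) By (S3), a closed one-form has a primitive on a finite \'etale cover of a neighborhood of any point. The normalized trace is a primitive on that neighborhood. So by (S2), the sheaf of closed one-forms is $\cS_X/k$, and the claim follows from $H^1(X,\cS_X) = 0$.

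(b) The obstruction to splitting an extension of $\cV$ by $\cF$ lies in $H^1(X, \cV^\vee \otimes \cF \otimes \cS_X) = 0$. For the second statement, apply the first to the bundle of first jets of $\cV$.

(c) Let $\cI$ be a coherent ideal such that $\cO_X/\cI$ has finite support. Then $\cS_X/\cI\cS_X = \cO_X/\cI$ by (S1). The sheaf $\cI\cS_X$ is a quotient of $\cI \otimes \cS_X$, so its $H^1$ vanishes. Hence $\cS(X) \to \Gamma(X, \cO_X/\cI)$ is surjective.
\end{proof}

\section{Conclusion: remaining questions} \label{s:end}

On an arbitrary paracompact smooth space, Theorem~\ref{T:main}(a) leaves only $H^1(X,\cS_X)$ undetermined. We have not computed this group for proper spaces that are not projective, or for general open subsets of projective varieties. In the first case, Proposition~\ref{P:generators} is unavailable, because it needs an ample line bundle. In the second, Theorem~\ref{T:main}(b) applies to every compact subset, but our passage to the limit uses an exhaustion by polydiscs.

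Berkovich also allows the logarithm to take values in a larger algebra, such as $\CC_p[\Log p]$ with $\Log p$ an indeterminate. We have treated only branches with values in $\CC_p$; this is used in Lemma~\ref{L:h} to choose the Tate curve.

Finally, our results do not decide whether the complex $\Omega^\bullet \otimes \cS_X$ is exact in degrees at least two. They do show that its terms are acyclic on projective and Stein spaces. On such a space, exactness would therefore imply that global forms with Coleman coefficients compute the topological cohomology in every degree, as Corollary~\ref{C:apps}(a) shows that they do in degree one.

\begin{thebibliography}{99}

\bibitem{ber1}
V.G. Berkovich, \textit{Spectral Theory and Analytic Geometry over Non-Archimedean Fields}, Math. Surveys and Monographs 33, Amer. Math. Soc., 1990.

\bibitem{ber2}
V.G. Berkovich, \'Etale cohomology for non-Archimedean analytic spaces, \textit{Publ. Math. IH\'ES} \textbf{78} (1993).

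\bibitem{ber3}
V.G. Berkovich, \textit{Integration of One-forms on $p$-adic Analytic Spaces}, Annals of Math. Studies 162, Princeton Univ. Press, 2007.

\bibitem{besser1}
A. Besser, Coleman integration using the Tannakian formalism, \textit{Math. Ann.} \textbf{322} (2002).

\bibitem{besser2}
A. Besser, $p$-adic Arakelov theory, \textit{J. Number Theory} \textbf{111} (2005).

\bibitem{cartan}
H. Cartan, Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes, \textit{Bull. Soc. Math. France} \textbf{85} (1957).

\bibitem{coleman}
R.F. Coleman, Dilogarithms, regulators and $p$-adic $L$-functions, \textit{Invent. Math.} \textbf{69} (1982).

\bibitem{cds}
R.F. Coleman and E. de Shalit, $p$-adic regulators on curves and special values of $p$-adic $L$-functions, \textit{Invent. Math.} \textbf{93} (1988).

\bibitem{grauert}
H. Grauert, On Levi's problem and the imbedding of real-analytic manifolds, \textit{Ann. of Math.} \textbf{68} (1958).

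\bibitem{ks}
M. Kashiwara and P. Schapira, \textit{Sheaves on Manifolds}, Grundlehren der math. Wissenschaften 292, Springer, 1990.

\bibitem{katz-litt}
E. Katz and D. Litt, $p$-adic iterated integration and the Frobenius and monodromy operators on semistable curves, arXiv:2202.05340.

\bibitem{ked1}
K.S. Kedlaya, Finiteness of rigid cohomology with coefficients, \textit{Duke Math. J.} \textbf{134} (2006).

\bibitem{ked2}
K.S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, I: Unipotence and logarithmic extensions, \textit{Compos. Math.} \textbf{143} (2007).

\bibitem{kiehl}
R. Kiehl, Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie, \textit{Invent. Math.} \textbf{2} (1967).

\bibitem{leray}
J. Leray, Le calcul diff\'erentiel et int\'egral sur une vari\'et\'e analytique complexe (Probl\`eme de Cauchy, III), \textit{Bull. Soc. Math. France} \textbf{87} (1959).

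\bibitem{lut}
W. L\"utkebohmert, \textit{Steinsche R\"aume in der nichtarchimedischen Funktionentheorie}, Schriftenreihe Math. Inst. Univ. M\"unster, 1973.

\bibitem{voevodsky}
V. Voevodsky, Cohomological theory of presheaves with transfers, in \textit{Cycles, Transfers, and Motivic Homology Theories}, Annals of Math. Studies 143, Princeton Univ. Press, 2000.

\end{thebibliography}

\end{document}
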